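\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\St}{S_\triangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\str}{STr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hess}{hess}

\begin{document}

\title{Topological Correlators in Landau-Ginzburg Orbifolds\\ with Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the topological correlators of the orbifold of a B-twisted
Landau-Ginzburg model by a finite group of linear symmetries. The group need not be abelian, and the
superpotential is any invariant polynomial with isolated critical points. The world-sheet may have any
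genus and any number of boundaries, and the bulk operators may lie in any twisted sectors. Each gauge bundle
contributes a single residue over the subspace fixed by its holonomy. The power of the Hessian determinant
in the formulas of Vafa and Kapustin-Li is replaced by the Pfaffian of the Hessian on the twisted first
cohomology of the world-sheet. In genus zero this expresses the structure constants of the
Hochschild cohomology of the orbifold as a Pfaffian times a determinant.
\end{abstract}

\section{Introduction}

The correlators of a topological Landau-Ginzburg (LG) model on $\CC^n$ are residues. Vafa~\cite{Vafa} found that each
handle of the world-sheet inserts the Hessian determinant of the superpotential $W$. Kapustin and Li~\cite{KL} found that
a boundary carrying a matrix factorization $D$ and an operator $\phi$ inserts
$\frac1{n!}\str[(\partial D)^{\wedge n}\phi]$. Their formula has since been rederived by localization~\cite{HL} and
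proved algebraically~\cite{Murfet,DM,PV}. Ref.~\cite{KL} ends by asking for the general bulk-boundary correlators of an LG
orbifold, twisted sectors included. This is the question we answer here.

Several parts of the answer are known. The twisted sectors were described by Intriligator and Vafa~\cite{IV}.
Twisted boundary states and annulus amplitudes were computed by Walcher~\cite{Walcher} and by Polishchuk and
Vaintrob~\cite{PV}. The defect calculus of Refs.~\cite{CM,CR,BCP} defines every correlator as the value of a network of
defects, though not in closed form. Higher-genus correlators of massive orbifolds were studied in Ref.~\cite{Gu}.

The main obstacle has been the product of twisted sectors, which was first approached through axioms~\cite{Kaufmann,BTW}.
Shklyarov~\cite{Shk} computed it for diagonal abelian groups, as one coefficient of an expression built from iterated difference
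derivatives of $W$; see also Ref.~\cite{Lee}. He left open both the geometric meaning of this expression and the non-abelian
case, in which his identification of the sectors is not equivariant. The product has since been worked out for invertible
polynomials with diagonal groups~\cite{BT,HLL} and for Fermat polynomials with non-abelian groups~\cite{BI}. As far as we know,
no closed formula has been available for a general orbifold, even for three points on a sphere.

We treat every finite group $G$ of linear symmetries of a polynomial with isolated critical points. For a
$G$-bundle $P$ on the world-sheet, with holonomy group $K$, we prove that the correlator is
$$
\frac1{(2\pi i)^{n_K}}\oint_{V^K}\frac{\Pf_P}{\partial_1W\cdots\partial_{n_K}W}\;
\prod_{\rm bulk}f_i\prod_{\rm boundaries}\frac1{n_{g_i}!}\,
\str\big[(\partial D_i)^{\wedge n_{g_i}}\rho_i(g_i)^{-1}\phi_i\big].
$$
Here $V^K\subset V=\CC^n$ is the subspace fixed by $K$, and $n_K$ is its dimension. The $f_i$ are the bulk operators,
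$g_i$ is the holonomy around a boundary, and $\rho_i$ is the action of $G$ on the brane. The new ingredient is $\Pf_P$.
It is the Pfaffian of the skew form which the Hessian of $W$ and the cup product define on the first cohomology of the
world-sheet with coefficients in $V$. We give it explicitly, with its normalization and sign, in Eq.~(\ref{eq:PfP}).
For the trivial group it is a power of the Hessian determinant, and one recovers Ref.~\cite{KL}.

For mathematicians, the case of most interest may be Eq.~(\ref{eq:ope}), which gives the product on the Hochschild cohomology
of the orbifold and answers both of Shklyarov's questions. The appearance of twisted cohomology has two well-known
relatives. One is the obstruction bundle of orbifold cohomology~\cite{ChenRuan,FG}. The other is the relation
between torsion and the symplectic form on moduli of flat connections~\cite{Goldman,Witten}.

\section{Twisted sectors as Berezin integrals}

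\subsection{Physics}\label{sec:physics}

We write points of $V=\CC^n$ as row vectors, so that $G$ acts on the right, $x\mapsto xg$. Let $W$ be an invariant polynomial
with finitely many critical points. For a subgroup $K$, let $V^K$ be the fixed subspace and $V_K=\sum_{k\in K}V(1-k)$ its
invariant complement. Their dimensions are $n_K$ and $c_K$. The restriction of $W$ to $V^K$ is $W^K$, and $J(W^K)$ is its
Jacobi ring. The same notation is used for a single element $g$.

At a point of $V^K$ the differential $dW$ is $K$-invariant, so it annihilates $V_K$. Hence $W^K$ also has finitely many
critical points. At such a point the Hessian $H(u,v)=\sum\partial_i\partial_jW\,u^iv^j$ is $K$-invariant too, so $V^K$ and
$V_K$ are orthogonal. For vectors with odd components, $H(u,v)=-H(v,u)$.

A basis of $V$ is {\it adapted} to $K$ if it has determinant one, its first $n_K$ vectors span $V^K$, and the others span $V_K$.
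In such a basis we set
$$
\Res_K[f]=\frac1{(2\pi i)^{n_K}}\oint\frac{f|_{V^K}\;dx^1\cdots dx^{n_K}}{\partial_1W^K\cdots\partial_{n_K}W^K},
$$
summed over all critical points. If $V^K=0$ this means $f(0)$.

The closed string space before projection is $\cH=\bigoplus_g\cH_g$. It has a product $\cH_g\otimes\cH_h\to\cH_{gh}$ and an
action $a:\cH_g\to\cH_{aga^{-1}}$ of $G$, both recalled in Section~\ref{sec:math}. The sphere correlator is
$\langle\;\cdot\;\rangle=\Res_1$ on $\cH_1=J(W)$. All other correlators are obtained by sewing~\cite{Turaev,MS}.
A handle with holonomies $a,b$ is equivalent to the state
\begin{equation}\label{eq:handle}
\sh(a,b)=\sum_k(a\cdot e_k)\,e^k\;\in\;\cH_{[a,b]},\qquad [a,b]=aba^{-1}b^{-1},
\end{equation}
where $e_k$ and $e^k$ are bases of $\cH_b$ and $\cH_{b^{-1}}$ with $\langle e^ke_l\rangle=\delta^k_l$.
A boundary circle with holonomy $g$ and an insertion $\phi$ is equivalent to a state $\beta_g(\phi)\in\cH_g$. These states are
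determined by
\begin{equation}\label{eq:adjoint}
\big\langle\alpha\,\beta_{g^{-1}}(\phi)\big\rangle=\big\langle\iota(\alpha)\phi\big\rangle_{\rm disk}
\quad\text{for all }\alpha\in\cH_g,\qquad
\langle\phi\rangle_{\rm disk}=\frac1{n!}\Res_1\str\big[(\partial D)^{\wedge n}\phi\big],
\end{equation}
where $\iota$ moves a bulk operator to the boundary. We keep the normalizations of Ref.~\cite{KL} for the sphere and the disk.

Now let $\Sigma$ be a connected oriented surface of genus $\gamma$ with $m$ punctures, each a bulk insertion or a boundary circle.
A $G$-bundle $P$ is given by holonomies satisfying $g_1\cdots g_m[a_1,b_1]\cdots[a_\gamma,b_\gamma]=1$. If
$\alpha_i\in\cH_{g_i}$ are the states at the punctures, the correlator is defined by
\begin{equation}\label{eq:def}
\langle\alpha_1,\ldots,\alpha_m\rangle_P=
\big\langle\alpha_1\cdots\alpha_m\,\sh(a_1,b_1)\cdots\sh(a_\gamma,b_\gamma)\big\rangle .
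\end{equation}
We will compute it for every $G$.

When all elements of $G$ have determinant one, the orbifold is anomaly-free. Its states are the invariants $\cH^G$, and both
traces are divided by $|G|$. The inverse metric on $\cH^G$ is $|G|$ times the projection of $\sum e_k\otimes e^k$ to invariants,
so a handle inserts $\sum_{a,b}\sh(a,b)$. A boundary inserts $\sum_g\beta_g(\phi)$. The orbifold correlator is therefore
$|G|^{-1}$ times the sum of (\ref{eq:def}) over all holonomies, with $\alpha_i$ the component of the $i$-th state in $\cH_{g_i}$.

The form of the answer can be guessed from zero modes. Bosonic zero modes are covariantly constant, so they lie in $V^K$.
Zero modes of the fermionic 1-form are classes $\omega$ in twisted $H^1$, and integrating their Yukawa coupling
$\int H(\omega\wedge\omega)$ gives a Pfaffian. In Refs.~\cite{Vafa,KL} such an argument is completed by deforming $W$ until its
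critical points are non-degenerate. An orbifold usually has no such deformation: a polynomial on $\CC$ invariant under $\ZZ_3$
always has a degenerate critical point at the origin. We therefore use the zero modes only as motivation, and give an
algebraic proof in which $W$ stays fixed.

\subsection{Math}\label{sec:math}

We will often use the exactness of the Koszul complex, in the following form. Let $Q=\sum\ell^i\,\partial/\partial\eta^i$, where the
$\eta^i$ are odd variables and the $\ell^i$ are independent linear forms in even variables. Then a $Q$-closed polynomial which
vanishes at $\ell=\eta=0$ is $Q$-exact. The same holds for a differential $Q+Q'$ if $Q'$ does not lower the degree in $\eta$,
since one can remove the term of lowest degree and repeat.

If $\psi$ is an odd variable with values in a vector space $L$, then $v_1\wedge\cdots\wedge v_k\in\Lambda L$ acts on functions
of $\psi$ by the left derivatives $\partial_{v_1}\cdots\partial_{v_k}$, followed by setting $\psi=0$. An element of $\det L$ is thus a
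Berezin integral. Products of such operators obey the usual sign rule.

Let $\theta$ be an odd $V$-valued variable, and put
$$
Q\theta=x-y,\qquad w(x,y;\theta)=\sum_i\theta^i\int_0^1\partial_iW\big(x+s(y-x)\big)\,ds .
$$
Here and below $Q$ is an odd derivation which kills the even variables. We have $Qw=W(x)-W(y)$, so $Q+w$ is a matrix factorization
of $W(x)-W(y)$. This is the identity defect. We use the integral rather than difference quotients because it is $G$-invariant.

A {\it cochain} in the sector $g$ is a $\CC[x]$-linear map $\lambda:\CC[x,\theta]\to\CC[x]$. Up to sign, its differential is
$\lambda\circ(Q+w)$ with $y=xg$. The cohomology is $\cH_g$. It is the space of operators on which the symmetry defect of $g$ can
end~\cite{BCP}. It is also the $g$-component of the Hochschild cohomology of the curved algebra $(\CC[x],W)$ with coefficients in
$\CC[x]\rtimes G$, computed with the Koszul resolution~\cite{Shk}. The group acts by
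$$
(a\cdot\lambda)(F)(x)=\lambda(F')(xa),\qquad F'(x,\theta)=F(xa^{-1},\theta a^{-1}).
$$

Choose a non-zero $\xi_g\in\det V_g$. Let $\delta_g(\theta)$ be the product of the $V_g$-components of $\theta$, normalized by
$\xi_g(\delta_g)=1$. The standard description of the twisted sectors~\cite{PV,Shk} says that
$$
\pi_g:\cH_g\to J(W^g)\otimes\det V_g,\qquad\pi_g(\lambda)=\lambda(\delta_g)\big|_{V^g}\;\xi_g
$$
is an isomorphism. Indeed, the $Q$-part of the differential has cohomology $\CC[V^g]\otimes\Lambda V^g\otimes\det V_g$. On this space
$w$ induces the Koszul differential of the regular sequence $\partial_iW^g$. What survives lies in a single exterior degree, so the
spectral sequence stops. We write states as $f\xi_g$. They have parity $c_g$, and $a$ sends $f(x)\,\xi_g$ to $f(xa)\,\xi_ga^{-1}$.

To represent these states by cocycles, restrict $\theta$ to $V_g$. Then $w(x,xg;\theta)$ is $Q$-closed, so there is a polynomial
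$S_g(x;\theta)$, quadratic in $\theta$, with $QS_g=w(x,xg;\theta)$. The cochain
\begin{equation}\label{eq:twist}
F\;\mapsto\;f(x)\,\xi_g\big(e^{S_g}F\big)
\end{equation}
is closed, because $e^{S_g}(Q+w)F=Q(e^{S_g}F)$ and a Berezin integral kills $Q$-exact terms. Its image under $\pi_g$ is $f\xi_g$.

The product comes from the map of the identity defect to its square, which is unique up to homotopy.
Let $Q\theta_1=x-y$ and $Q\theta_2=y-z$. Koszul exactness gives a polynomial $\St(x,y,z;\theta_1,\theta_2)$, quadratic in the odd
variables, with
\begin{equation}\label{eq:triangle}
Q\St=w(x,z;\theta_1+\theta_2)-w(x,y;\theta_1)-w(y,z;\theta_2).
\end{equation}
The required map is $F(\theta)\mapsto e^{\St}F(\theta_1+\theta_2)$. For cochains $\lambda,\lambda'$ in the sectors $g,h$, the product is
therefore
\begin{equation}\label{eq:product}
(\lambda\lambda')(F)=\lambda_{x,\theta_1}\,\lambda'_{xg,\theta_2}
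\Big(e^{\St(x,xg,xgh;\theta_1,\theta_2)}F(x,\theta_1+\theta_2)\Big).
\end{equation}
The subscripts show where the coefficients of a cochain are evaluated and on which variable it acts. The exponentials in
(\ref{eq:twist}) and (\ref{eq:product}) are coordinate-free versions of those introduced by Shklyarov~\cite{Shk}.

We will not need formulas for $S_g$ and $\St$. It suffices to know their restrictions
\begin{equation}\label{eq:restr}
S_g\big|_{x\in V^g}=\half H\big(\theta(1-g)^{-1},\theta\big),\qquad
\St\big|_{x=y=z}=\half H(\theta_1,\theta_2).
\end{equation}
These are determined by the first-order terms of the defining equations in the normal directions. If $\nu$ is the $V_g$-component of
$x$, the first-order term of $w(x,xg;\theta)$ is $\half H(\nu+\nu g,\theta)$. The first-order term on the right of (\ref{eq:triangle}) is
$\half H(x-y,\theta_2)-\half H(y-z,\theta_1)$. Applying $Q$ to the two expressions in (\ref{eq:restr}) gives exactly these terms.

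\subsection{Localization}\label{sec:loc}

Call a cochain in the sector $g$ {\it Gaussian} if it has the form
$$
\lambda(F)=f(x)\;\sm\big(e^{S(x;\psi)}F(x,d_1\psi)\big).
$$
Here $\psi$ is an odd variable in a vector space $L$, and $\sm\in\det L$. The polynomial $S$ is quadratic in $\psi$. We require linear maps
$d_0:V\to L$ and $d_1:L\to V$ such that, with $Q\psi=d_0x$,
\begin{equation}\label{eq:gauss}
d_1d_0x=x-xg,\qquad QS=w(x,xg;d_1\psi).
\end{equation}
Such a cochain is closed, for the same reason as (\ref{eq:twist}), which is an example.

By (\ref{eq:triangle}) and (\ref{eq:product}), the product of Gaussian cochains in the sectors $g$ and $h$ is Gaussian. It has space
$L\oplus L'$, measure $\sm\,\sm'$, coefficient $f(x)f'(xg)$, and maps $x\mapsto(d_0x,d_0'(xg))$ and $d_1+d_1'$. Its exponent is
\begin{equation}\label{eq:add}
S(x;\psi)+S'(xg;\psi')+\St(x,xg,xgh;d_1\psi,d_1'\psi').
\end{equation}

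The class of a Gaussian cochain can be found by linear algebra. Suppose that
\begin{equation}\label{eq:hyp}
\ker d_0=V^K,\qquad\im d_1=V_K
\end{equation}
for a subgroup $K$ containing $g$. Put $N=V^g\cap V_K$, so that $V^g=V^K\oplus N$ and $V_K=N\oplus V_g$. Let $\nu^i$ be coordinates on $N$.
The derivatives of $W^g$ along $N$ vanish on $V^K$, so we can choose a polynomial matrix $A$ on $V^g$ with
\begin{equation}\label{eq:A}
\frac{\partial W^g}{\partial\nu^i}=\sum_jA_{ij}\,\nu^j .
\end{equation}
Choose also a linear map $\chi:L\to N$ with $\chi d_0=1$ on $N$. Let $\eta=\chi\psi$, and let $\zeta$ be the $N$-component of $d_1\psi$.
Finally, let $B$ be the restriction of $S$ to $x\in V^K$. We claim that
\begin{equation}\label{eq:loc}
\pi_g(\lambda)=f\,\Pf\,\det A\;\;\xi_g,\qquad
\Pf=\sm\Big(e^{B}\,\delta_g(d_1\psi)\prod_i\eta^i\zeta^i\Big).
\end{equation}
The polynomial $\Pf$ is defined on $V^K$, and is extended to $V^g$ independently of $\nu$.

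To prove this, we must compute $\sm\big(e^S\delta_g(d_1\psi)\big)$ for $x\in V^g$, modulo the derivatives of $W^g$.
The map $d_1$ is onto $V_K$ and vanishes on $d_0N$, while $\chi$ is an isomorphism on $d_0N$. Hence the components of $\eta$ and of
$d_1\psi$ are independent. Complete them to coordinates on $L$ by linear forms which vanish on $d_0N$. For $x\in V^g$ we then have
$$
Q=\sum_i\nu^i\frac{\partial}{\partial\eta^i},\qquad QS=dW(d_1\psi)=\sum_{i,j}\zeta^iA_{ij}\nu^j .
$$
Set $S'=\sum\eta^jA_{ij}\zeta^i$ and $S''=S|_{\nu=\eta=0}$. The difference $S-S'-S''$ is $Q$-closed and vanishes at $\nu=\eta=0$, so it is
$Q$-exact. Therefore $e^S=e^{S'+S''}(1+QY)$ for some $Y$. Now
$$
e^{S'+S''}(QY)\,\delta_g=Q\big(e^{S'+S''}Y\delta_g\big)-(QS')\,e^{S'+S''}Y\delta_g .
$$
The measure $\sm$ kills the first term. The second contributes an element of the Jacobian ideal, since
$QS'=\sum\zeta^i\,\partial W^g/\partial\nu^i$. Thus we may replace $S$ by $S'+S''$.

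The variables $\eta$ now occur only in $S'$. The term of $e^{S'}$ which contains all of them is $\det A\prod_i\eta^i\zeta^i$. In the
presence of this factor $S''$ can be replaced by $B$. This proves Eq.~(\ref{eq:loc}).

The terms of $QS$ linear in $\nu$ show that the derivative of $B$ along $d_0N$ vanishes when $\zeta=0$. So $B$ defines a skew form on
$\ker d_1/d_0N$. The quantity $\Pf$ is its Pfaffian with respect to the measure induced by $\sm$, and does not depend on $\chi$.

When $g=1$ we have $N=V_K$, and we use a basis adapted to $K$. The transformation law for residues~\cite{GH} says that multiplying the
list of denominators by a matrix, and the numerator by its determinant, preserves the residue. We apply it to the list
$(\partial_1W,\ldots,\partial_{n_K}W,\nu)$ and the matrix ${\rm diag}(1,A)$. This gives $\Res_1[f\det A]=\Res_K[f]$, and hence
\begin{equation}\label{eq:locres}
\langle\lambda\rangle=\Res_K[f\Pf].
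\end{equation}

\section{Topological correlators in LG orbifolds}

\subsection{Sphere correlators}\label{sec:sphere}

Let $K$ be generated by $g$ and $h$, and let $A$ be the matrix (\ref{eq:A}) for the subspace $V^K\subset V^{gh}$. The product of two
twisted states is
\begin{equation}\label{eq:ope}
(f\xi_g)(f'\xi_h)=(ff')\big|_{V^K}\,\Pf_{g,h}\,\det A\;\;\xi_{gh},
\end{equation}
where
\begin{align*}
\Pf_{g,h}&=\xi_g\,\xi_h\Big(e^B\,\delta_{gh}(\theta_1+\theta_2)\prod_i\eta^i\zeta^i\Big),\\
2B&=H(\theta_1,\theta_2)+H\big(\theta_1(1-g)^{-1},\theta_1\big)+H\big(\theta_2(1-h)^{-1},\theta_2\big).
\end{align*}
Here $\xi_g$ integrates over $\theta_1\in V_g$, and $\xi_h$ over $\theta_2\in V_h$. The variables $\eta$ and $\zeta$ are defined as in
Section~\ref{sec:loc}, from $d_0x=(x-xg,\,xg-xgh)$ and $d_1\psi=\theta_1+\theta_2$.

These maps clearly satisfy (\ref{eq:hyp}), and $B$ is given by (\ref{eq:restr}) and (\ref{eq:add}). By Cramer's rule $\nu^i\det A$ lies in the
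Jacobian ideal, so only the restriction of $f(x)f'(xg)$ to $V^K$ matters. Thus Eq.~(\ref{eq:ope}) follows from Eq.~(\ref{eq:loc}).

Consider the case $h=g^{-1}$. Take a basis adapted to $g$, and let $\xi_g=\xi_{g^{-1}}$ be the wedge product of its last $c=c_g$ vectors.
We can use $\eta=\theta_1(1-g)^{-1}$, so that $\prod\eta^i\zeta^i=\det(1-g|_{V_g})^{-1}\prod\theta_1^i\theta_2^i$. Hence
\begin{equation}\label{eq:two}
\xi_g\,\xi_{g^{-1}}=\kappa_g\det A,\qquad
\big\langle f\xi_g\;f'\xi_{g^{-1}}\big\rangle=\kappa_g\Res_g[ff'],\qquad
\kappa_g=\frac{(-1)^{c(c+1)/2}}{\det(1-g|_{V_g})}.
\end{equation}
By local duality~\cite{GH} this pairing is non-degenerate, which justifies the definitions (\ref{eq:handle}) and (\ref{eq:adjoint}).
Up to conventions it is the pairing found on Hochschild homology in Ref.~\cite{PV}.

If the origin is the only critical point, then in $J(W)$
$$
\frac{\hess W^g}{\dim J(W^g)}\;\det A=\frac{\hess W}{\dim J(W)},
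$$
where $\hess$ is the Hessian determinant. Indeed, both sides lie in the one-dimensional socle and have residue one. So
$\xi_g\xi_{g^{-1}}$ is a constant times a ratio of Hessians. This rule was postulated in Ref.~\cite{BTW} and confirmed for invertible
polynomials in Refs.~\cite{BT,HLL}. We see that it holds for every isolated singularity.

For diagonal $g$ and $h$, with entries $g_i$ and $h_i$, the result can be written in coordinates. Let $I$ be the set of $i$ with
$g_i\neq1$ and $g_ih_i=1$. Let $I'$ be the set of $i$ for which none of $g_i,h_i,g_ih_i$ equals one. The delta functions set
$\theta_2=-\theta_1$ and remove all components outside $I'$. The structure constant of Ref.~\cite{Shk} is therefore
$$
\sigma_{g,h}=\pm\frac{\det A}{\prod_{i\in I}(1-g_i)}\;
\Pf\left(\frac{1-g_ih_i}{(1-g_i)(1-h_i)}\;\partial_i\partial_jW\Big|_{V^K}\right)_{i,j\in I'}
$$
in our normalization of the generators. The sign depends only on the ordering of the coordinates.

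\subsection{Disk correlators}\label{sec:disk}

An equivariant brane is a $\ZZ_2$-graded representation $(E,\rho)$ of $G$ with an odd polynomial matrix $D(x)$ such that
$D^2=W+{\rm const}$ and $\rho(g)D(xg)=D(x)\rho(g)$. A boundary operator $\phi(x)$ supercommutes with $D$ and obeys the same equivariance
condition. Its boundary states are
\begin{equation}\label{eq:beta}
\beta_g(\phi)=\frac1{n_g!}\,\str\big[(\partial D)^{\wedge n_g}\rho(g)^{-1}\phi\big]\Big|_{V^g}\;\xi_g .
\end{equation}
We use a basis adapted to $g$, remove the factor $dx^1\cdots dx^{n_g}$, and take $\xi_g$ to be the wedge product of the last $c_g$ basis
vectors. This expression is due to Refs.~\cite{Walcher,PV}. What we need is that it satisfies (\ref{eq:adjoint}) for the product
(\ref{eq:product}), with no factor depending on $g$. We verify this now.

Let $U(x,y;\theta)$ be the value at $s=1$ of the solution of
$$
\frac{dU}{ds}=XU,\qquad U|_{s=0}=1,\qquad X=\sum_i\theta^i\partial_iD\big(x+s(y-x)\big).
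$$
It is an even polynomial matrix, and
\begin{equation}\label{eq:U}
QU+wU+D(y)U-UD(x)=0 .
\end{equation}
To see this, let $Z(s)$ be the left side with $U$, $w$ and $D(y)$ stopped at time $s$. We have $QX=-dD/ds$ and
$[D,X]=-\sum\theta^i\partial_iW$, which give $dZ/ds=XZ$. Since $Z(0)=0$, $Z$ vanishes.
Eq.~(\ref{eq:U}) says that $U$ is the map which splits an identity defect off the brane; compare Ref.~\cite{CM}. The bulk-boundary map is
therefore
$$
\iota(\lambda)=\rho(g)\,\lambda\big(U(x,xg;\theta)\big).
$$

For any $\phi$ which supercommutes with $D$, define a cochain in the sector $h$ by
$$
\tilde\beta_h(\phi)(F)=\int d^n\theta\;\str\big[U(xh,x;-\theta)\,\rho(h)^{-1}\phi\big]\,F,
\qquad\int d^n\theta=\frac{\partial}{\partial\theta^1}\cdots\frac{\partial}{\partial\theta^n}.
$$
By (\ref{eq:U}), $Q$ acts on the supertrace as multiplication by $w(x,xh;\theta)$, so this cochain is closed. On $V^h$ the matrix
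$U$ equals $\exp(-\sum\theta^i\partial_iD)$. Expanding the exponential gives a sign $(-1)^{n_h}$, and moving $\xi_h$ up to $\delta_h$ gives
$(-1)^{n_hc_h}$. Hence $\pi_h\tilde\beta_h(\phi)$ is $(-1)^{nn_h}$ times the right side of (\ref{eq:beta}) for $h$.

Next let $\lambda$ be a cocycle in the sector $g$, and let $\phi$ be equivariant. We claim that in cohomology
\begin{equation}\label{eq:proj}
\lambda\,\tilde\beta_h(\phi)=(-1)^{|\lambda|(n+|\phi|)}\,\tilde\beta_{gh}\big(\phi\,\iota(\lambda)\big).
\end{equation}
For independent $x,y,z$ and $\theta=\theta_1+\theta_2$, consider the matrices
$$
Y_1=e^{\St}\,U(z,y;-\theta_2),\qquad Y_2=U(x,y;\theta_1)\,U(z,x;-\theta).
$$
By (\ref{eq:triangle}) and (\ref{eq:U}), both are killed by the differential
$$
dY=\big(Q+w(x,y;\theta_1)-w(x,z;\theta)\big)Y+D(y)Y-(-1)^{|Y|}YD(z).
$$
Both equal $1$ at $\theta_1=\theta_2=0$, so $Y_1-Y_2=dY$ for some $Y$.

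Now put $y=xg$, $z=xgh$ and $\Psi=\rho(h)^{-1}\phi(y)$. The left side of (\ref{eq:proj}) sends $F$ to
$\lambda_{\theta_1}\int d^n\theta\,\str[Y_1\Psi]F(x,\theta)$. With $k=\str[Y\Psi]$ we have
$$
\str[(dY)\Psi]\,F=\big(Q+w(x,y;\theta_1)\big)(kF)-(-1)^{|k|}\,k\,\big(Q+w(x,z;\theta)\big)F .
$$
The operator $\lambda_{\theta_1}\int d^n\theta$ kills the first term, and the second gives a coboundary. So we may replace $Y_1$ by $Y_2$.
Move $U(x,y;\theta_1)$ around the supertrace, and then move $\lambda$ past $\int d^n\theta$ and $\Psi$. This produces the sign in
(\ref{eq:proj}) and the matrix $\Psi\lambda(U)=\rho(gh)^{-1}\phi\,\iota(\lambda)$, which proves the claim.

Finally, take $h=g^{-1}$ and apply $\Res_1$. The disk correlator is super-cyclic~\cite{KL,Murfet}, and exchanging $\phi$ and
$\iota(\lambda)$ cancels the sign $(-1)^{|\lambda||\phi|}$. The remaining sign is $(-1)^{nn_g+nc_g+n^2}=1$. Thus (\ref{eq:beta}) satisfies
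(\ref{eq:adjoint}).

\subsection{Correlators in any genus with any number of boundaries}\label{sec:general}

Let $\Sigma$ and $P$ be as in Section~\ref{sec:physics}, and let $K$ be the group generated by all $g_i,a_j,b_j$. Write the states as
$\alpha_i=f_i\,\xi_i$ with $\xi_i\in\det V_{g_i}$. For a boundary circle, $f_i$ and $\xi_i$ are given by (\ref{eq:beta}). Our main result is
\begin{equation}\label{eq:main}
\langle\alpha_1,\ldots,\alpha_m\rangle_P=\Res_K\big[\,f_1\cdots f_m\,\Pf_P\big].
\end{equation}

The polynomial $\Pf_P$ is defined as follows. Take odd variables $\theta_i\in V_{g_i}$ for the punctures and $p_j,q_j\in V$ for the handles.
Together they form a variable $\psi$ in $L=\bigoplus_iV_{g_i}\oplus V^{2\gamma}$. Label the sides of a polygon by
$$
(t_1,\ldots,t_{m+4\gamma})=\big(\theta_1,\ldots,\theta_m;\;\;p_1a_1^{-1},-q_1,-p_1,q_1b_1^{-1};\;\ldots;\;
p_\gamma a_\gamma^{-1},-q_\gamma,-p_\gamma,q_\gamma b_\gamma^{-1}\big),
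$$
and set $d_1\psi=\sum_kt_k$. Given $x\in V$, label the vertices starting from $x$. A side $\theta_i$ leads from $v$ to $vg_i$, and the four sides
of a handle lead through
$$
v\;\to\;vaba^{-1}\;\to\;vab\;\to\;va\;\to\;v[a,b].
$$
Let $d_0x\in L$ be the point at which every side equals its initial vertex minus its final vertex. Choose $\chi:L\to V_K$ with
$\chi d_0=1$ on $V_K$. Then, for $x\in V^K$,
\begin{equation}\label{eq:PfP}
\Pf_P(x)=\xi_1\cdots\xi_m\int\prod_jd(q_j,p_j)\;\;e^{B}\prod_{i=1}^{c_K}(\chi\psi)^i(d_1\psi)^i,
\end{equation}
\begin{equation}\label{eq:B}
B=\half\sum_{k<l}H(t_k,t_l)+\half\sum_{i=1}^mH\big(\theta_i(1-g_i)^{-1},\theta_i\big).
\end{equation}
The measure of a handle is normalized by $\int d(q,p)\prod_iq^ip^i=1$. Components in $V_K$ refer to the adapted basis used in $\Res_K$.
The superpotential enters $\Pf_P$ only through its Hessian along $V^K$.

To prove Eq.~(\ref{eq:main}), we first show that $\sh(a,b)$ is represented by a Gaussian cochain with the data just assigned to a handle.
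Fix a basis adapted to $b$, and write $x^\parallel$ for the $V^b$-component of $x$. For $u,u'\in V^b$, choose a polynomial matrix $M$ with
$$
\partial_iW^b(u)-\partial_iW^b(u')=\sum_jM_{ij}(u,u')\,(u-u')^j .
$$
Then $M(u,u)$ is the Hessian of $W^b$. We use the classical property of the Bezoutian~\cite{SS}: if $f_k$ and $f^k$ are bases of $J(W^b)$ dual
under the residue pairing, then $\sum f_k(u)f^k(u')=\det M(u,u')$ in $J(W^b)\otimes J(W^b)$. Together with (\ref{eq:two}) it gives
$$
\sum_ke_k\otimes e^k=\kappa_{b^{-1}}^{-1}\,\det M\;\;\xi_b\otimes\xi_{b^{-1}}.
$$

In the product $(a\cdot e_k)e^k$, the cochain $e_k$ is evaluated at $y=xa$ and $e^k$ at $y'=xaba^{-1}$. Their odd variables
$\theta_1,\theta_2\in V_b$ obey $Q\theta_1=y(1-b)$ and $Q\theta_2=y'(1-b^{-1})$. Introduce two more odd variables $r,s\in V^b$ and write
$$
\det M(y^\parallel,y'^\parallel)=\int d(r,s)\exp\Big(\sum r^jM_{ij}s^i\Big),\qquad Qr=(y-y')^\parallel,\quad Qs=0.
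$$
The variable $r$ occurs nowhere else, so its integral supplies the factor $\prod s^i$. We may therefore add terms containing $s$ to the rest of
the integrand without changing the cochain.

Since $H(V_b,V^b)=0$ on $V^b$, the expression $w(x,xb;s)-dW_{x^\parallel}(s)$ vanishes to second order along $V^b$. It is thus $Q$ of a term
which is bilinear in $\theta\in V_b$ and $s$ and vanishes on $V^b$. Adding this term to $S_b$, we get $\hat S_b(x;\theta+s)$ with
$$
Q\hat S_b=w(x,xb;\theta+s)-dW_{x^\parallel}(s),\qquad\hat S_b\big|_{V^b}=S_b\big|_{V^b}.
$$
Define $\hat S_{b^{-1}}$ in the same way. By (\ref{eq:product}), the state $\sh(a,b)$ is represented by $F\mapsto\sm\big(e^SF(x,d_1\psi)\big)$, where
\begin{align*}
\sm&=\kappa_{b^{-1}}^{-1}\,\xi_b\,\xi_{b^{-1}}\,d(r,s),\qquad d_1\psi=(\theta_1+s)a^{-1}+(\theta_2-s),\\
S&=\hat S_b(y;\theta_1+s)+\hat S_{b^{-1}}(y';\theta_2-s)+\sum r^jM_{ij}s^i\\
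&\qquad+\St\big(x,y',y'b^{-1};(\theta_1+s)a^{-1},\theta_2-s\big).
\end{align*}
In $QS$, the terms $-dW_{y^\parallel}(s)+dW_{y'^\parallel}(s)$ from the first two summands cancel against the third summand. By
(\ref{eq:triangle}) and the invariance of $w$, the rest is $w(x,x[a,b];d_1\psi)$. Also $Q(d_1\psi)=x-x[a,b]$. So this cochain is Gaussian.

Now change variables to
$$
p=\theta_1+s,\qquad q=r+(\theta_1+\theta_2)(b^{-1}-1)^{-1}.
$$
Then $Qp=xa-xab$ and $Qq=xab-xaba^{-1}$, as required by the labels of the vertices. If $t_1,\ldots,t_4$ are the sides of the handle, then
$(\theta_1+s)a^{-1}=t_1$ and $\theta_2-s=t_2+t_3+t_4$. So $d_0$ and $d_1$ are as stated. Moreover
$$
\prod_i\theta_1^i\theta_2^i\,\prod_jr^js^j=\det(1-b^{-1}|_{V_b})\prod_{i=1}^nq^ip^i .
$$
By (\ref{eq:two}), $\sm$ takes the value $\det(1-b^{-1}|_{V_b})$ on the left side. Hence $\sm=d(q,p)$.

It remains to restrict $S$ to points fixed by $a$ and $b$. The term $\St$ gives $\half H(t_1,t_2+t_3+t_4)$. On $V_b$ put $C=(1-b)^{-1}$. Its
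adjoint under $H$ is $C^*=(1-b^{-1})^{-1}=1-C$. The other three terms give $\half\sum_{2\leq k<l}H(t_k,t_l)$ provided that
\begin{equation}\label{eq:ident}
H(\theta_1C,\theta_1)+H(\theta_2C^*,\theta_2)+2H(r,s)=H(q,p)-H(q,qb^{-1})-H(p,qb^{-1}).
\end{equation}
This can be checked separately on the orthogonal subspaces $V^b$ and $V_b$. On $V^b$ both sides equal $2H(q,p)$. On $V_b$ we have $\theta_1=p$ and
$\theta_2=-q(1-b^{-1})-p$, so
\begin{align*}
H(\theta_2C^*,\theta_2)&=H\big(q+pC^*,\;q(1-b^{-1})+p\big)\\
&=-H(q,qb^{-1})+H(q,p)-H(p,qb^{-1})-H(pC,p).
\end{align*}
This proves (\ref{eq:ident}).

All factors in (\ref{eq:def}) are now Gaussian, and hence so is their product. Its maps are the $d_0$ and $d_1$ of the polygon.
We have $d_0x=0$ exactly when all vertices coincide, that is, when $x\in V^K$. A handle contributes $p(a^{-1}-1)+q(b^{-1}-1)$ to $d_1\psi$, so
$\im d_1=V_K$. On $V^K$ the coefficient is $f_1\cdots f_m$, and by (\ref{eq:restr}) and (\ref{eq:add}) the exponent is (\ref{eq:B}).
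Eq.~(\ref{eq:locres}) now gives Eq.~(\ref{eq:main}), and the proof is complete.

The formula can be tested in several ways. For the trivial bundle the four sides of each handle sum to zero, and $B=\sum_jH(q_j,p_j)$.
Thus $\Pf_P=(\hess W)^\gamma$, and we recover Refs.~\cite{Vafa,KL}.

For a torus without punctures, diagonalize the commuting elements $a$ and $b$. An eigenline in $V_K$ with eigenvalues $a_i,b_i$ contributes
$-q^ip^i/a_ib_i$ to the product in (\ref{eq:PfP}), and $V^K$ contributes $\hess W^K$. Hence
$$
\langle\sh(a,b)\rangle=(-1)^{c_K}\det(ab)^{-1}\dim J(W^K).
$$
For $b=1$ the left side is the trace of $a$ on $J(W)$, and this is Wall's formula for that trace~\cite{Wall}.

For $W=x_1x_2$ and $g={\rm diag}(z,z^{-1})$, Kn\"orrer periodicity predicts that $\cH$ is a group algebra. If $z,z',zz'\neq1$,
Eq.~(\ref{eq:ope}) gives $\xi_z\xi_{z'}=\frac{zz'-1}{(z-1)(z'-1)}\,\xi_{zz'}$. Eq.~(\ref{eq:two}) gives
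$\xi_z\xi_{1/z}=\frac1{(z-1)(1/z-1)}$. So the states $(z-1)\xi_z$ do multiply like group elements.

Finally, the handle must satisfy the modular invariance condition $\sh(a,b)=b\cdot\sh(b^{-1},a)$. The right side is Gaussian, with sides
$(p',-q'b^{-1},-p'b^{-1},q'a^{-1}b^{-1})$ and with $Qp'=x-xa$, $Qq'=xa-xab$. The substitution
$$
p=q',\qquad q=-p'-q'(1-a^{-1})
$$
identifies the maps $d_0,d_1$ and the measures of the two cochains. For both of them
$2B=H(q'a^{-1},p'+q')-H(p',q')+H(p',qb^{-1})$. By (\ref{eq:loc}) their classes agree.
Associativity, equivariance and twisted commutativity of the product hold for any $G$~\cite{Shk}. When all determinants are one, $g$ also acts
trivially on $\cH_g$ and $\Res_1$ is invariant. Together with (\ref{eq:two}), this gives all the closed string sewing axioms of
Refs.~\cite{Turaev,MS} in their $\ZZ_2$-graded form.

\subsection{The Pfaffian and selection rules}

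We now identify $\Pf_P$ with the Pfaffian described in the Introduction. Cut each side $\theta_i$ in two, namely $u_i=\theta_i(1-g_i)^{-1}$
followed by $-u_ig_i$. Since $H(u_i,-u_ig_i)=H(u_i,\theta_i)$, Eq.~(\ref{eq:B}) becomes $B=\half\sum_{k<l}H(t_k,t_l)$ for the refined polygon.
Its sides are glued in pairs by the $g_i,a_j,b_j$. The result is the world-sheet with its punctures filled in.

Let $\tilde\Sigma$ be the connected branched $K$-cover defined by $P$. Its $K$-invariant cellular cochains with values in $V$ form a complex
$$
V\oplus\bigoplus_iV^{g_i}\;\longrightarrow\;V^{m+2\gamma}\;\longrightarrow\;V .
$$
Cancelling each $V^{g_i}$ against the $V^{g_i}$-component of $u_i$ leaves our complex $V\to L\to V$. Hence
$$
\ker d_1/\im d_0=\big(H^1(\tilde\Sigma,\CC)\otimes V\big)^K .
$$
Represent a class on the polygon by a 1-form $\omega=d\Phi$, with $\Phi$ affine on each side. Stokes' theorem gives
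$\int H(\omega\wedge\omega)=\oint H(\Phi,d\Phi)=\pm2B$, with the sign set by the orientation. So $B$ is the cup product contracted with the Hessian.
The measure in (\ref{eq:PfP}) is the torsion of the complex.

It follows that $\Pf_P$ factorizes. Write $V=\bigoplus_\tau M_\tau\otimes\tau$, where $\tau$ runs over the irreducible representations of $K$.
Let $h_\tau$ be the dimension of $(H^1(\tilde\Sigma,\CC)\otimes\tau)^K$. It is $2\gamma$ for the trivial representation. Otherwise $d_0$ is injective and
$d_1$ is surjective, so
$$
h_\tau=(2\gamma-2)\dim\tau+\sum_i\big(\dim\tau-\dim\tau^{g_i}\big).
$$
By Schur's lemma, the Hessian at a point of $V^K$ consists of blocks $H_\tau:M_\tau\times M_{\tau^*}\to\CC$. The form $B$ is the sum of their tensor
products with the cup products for $\tau$ and $\tau^*$, which are non-degenerate by Poincar\'e duality.
If some $\tau$ with $h_\tau>0$ has $\dim M_\tau\neq\dim M_{\tau^*}$, then $B$ is degenerate and every correlator on $P$ vanishes. Otherwise
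$$
\Pf_P^{\,2}={\rm const}\cdot\prod_{h_\tau>0}(\det H_\tau)^{h_\tau},
$$
with a non-zero constant which does not depend on $W$.

Suppose, for instance, that $V^K=0$ and $W$ has no quadratic terms. Then $B=0$, and the correlator is $f_1(0)\cdots f_m(0)$ times a number
independent of $W$. This number is non-zero exactly when the twisted cohomology vanishes, that is, when
$$
c_{g_1}+\cdots+c_{g_m}=(2-2\gamma)\,n .
$$
Take the Klein quartic $W=x_1^3x_2+x_2^3x_3+x_3^3x_1$ with its simple symmetry group of order $168$. Elements of order $7$ have $c_g=3$, and the other
non-trivial elements have $c_g=2$. Among bundles whose holonomy fixes no non-zero vector, exactly three types have non-zero correlators. They are the
torus with no twisted punctures, the sphere with two twisted punctures of order $7$, and the sphere with three twisted punctures of order at most $4$.

\section{Concluding remarks}

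Eq.~(\ref{eq:main}) reduces every correlator of a linear LG orbifold to a finite sum of residues. It applies in particular to the orbifolds which
describe Calabi-Yau hypersurfaces, and to their quotients by non-abelian symmetries.

It also applies to symmetric products, where $V=V_0^{\oplus k}$ and $W=W_0(x_1)+\cdots+W_0(x_k)$. A bundle with transitive holonomy defines a connected
$k$-sheeted cover $\Sigma'$ of some genus $\gamma'$, and the twisted cohomology is $H^1(\Sigma')\otimes V_0$. Hence $\Pf_P$ is a non-zero constant times
$(\hess W_0)^{\gamma'}$. The correlator is therefore proportional to Vafa's correlator for $W_0$ on the covering surface, as one expects of a
permutation orbifold.

We have assumed that the critical points are isolated. Without this assumption the twisted sectors contain further classes, whose products have been studied
for abelian groups in Ref.~\cite{Lee2}. We have not computed these, nor have we treated curved target spaces. We have also worked only in cohomology.
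To couple the theory to topological gravity, or to compute the space-time superpotential, one would have to keep the exact terms which were discarded in
Section~\ref{sec:loc}.

\end{document}
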